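\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0mm}{-1.5\baselineskip}{\baselineskip}{\normalsize\bfseries\sffamily}}
\makeatother
\setlist[enumerate]{label=\textup{(\roman*)}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{bsp}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\qquad\text{for all \ }}

\title{A short proof of the Feller property for L\'evy-driven SDEs with unbounded coefficients}
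\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider the stochastic differential equation $dX_t=\sigma(X_{t-})\,dL_t$, where $(L_t)_{t\geq0}$ is a L\'evy process with L\'evy measure $\nu$ and $\sigma$ is continuous and of at most linear growth. Assuming weak existence and uniqueness, K\"uhn \cite{sde} proved that the solution is a rich Feller process exactly when
\begin{equation*}
	\nu(\{y;\ |x+\sigma(x)y|<r\})\xrightarrow[]{|x|\to\infty}0\fa r>0.
\end{equation*}
We give a short, direct proof of this theorem. Averaging finitely many dilations of a cut-off function produces a cut-off function on which the generator is uniformly small. Dynkin's formula for this function then controls both escape to infinity and return from infinity. The proof needs no truncated equation, no theory of martingale problems and no perturbation theorem.
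\end{abstract}

\section{Introduction}

Stochastic differential equations (SDEs) are one of the main sources of Feller processes. Given a $k$-dimensional L\'evy process $(L_t)_{t\geq0}$ and a coefficient $\sigma:\R^d\to\R^{d\times k}$, one would like to know whether
\begin{equation}
	dX_t=\sigma(X_{t-})\,dL_t,\qquad X_0\sim\mu, \label{sde}
\end{equation}
defines a Feller process which is rich, meaning that all test functions belong to the domain of its generator. Schilling \& Schnurr \cite{schnurr} showed this for bounded Lipschitz coefficients. They also noticed an obstruction for unbounded ones: a single jump may carry the solution from arbitrarily far away into a fixed ball. K\"uhn \cite[Theorem 1.1]{sde} proved that, under linear growth, there is no other obstruction. The purpose of this note is to give a simpler proof of her theorem. The terminology is recalled in Section~\ref{def}.

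\begin{thm}[K\"uhn] \label{main}
	Assume that $(L_t)_{t\geq0}$ has L\'evy triplet $(b,Q,\nu)$ and characteristic exponent $\psi$, that $\sigma$ is continuous with
	\begin{equation}
		|\sigma(x)|\leq c(1+|x|),\qquad x\in\R^d, \label{lin}
	\end{equation}
	for some $c>0$, and that weak existence and uniqueness hold for \eqref{sde} for every initial distribution $\mu$. The solution is a rich Feller process if, and only if,
	\begin{equation}
		\nu(\{y\in\R^k;\ |x+\sigma(x)y|<r\})\xrightarrow[]{|x|\to\infty}0\fa r>0. \label{co}
	\end{equation}
	When \eqref{co} holds, the domain of the generator includes $C_c^2(\R^d)$, and the symbol is $q(x,\xi)=\psi(\sigma(x)^T\xi)$.
\end{thm}

We know of two earlier proofs, and both pass through an auxiliary process without large jumps. In \cite{sde} (we refer to the arXiv version) the large jumps of $(L_t)_{t\geq0}$ are deleted, and weak uniqueness is transferred to the truncated SDE by way of Kurtz's equivalence between SDEs and martingale problems \cite{kurtz}. The truncated solution is controlled by two Lyapunov functions, its generator is identified through Dynkin's characteristic operator, and a perturbation theorem restores the large jumps. In \cite{mp} K\"uhn deduces Theorem~\ref{main} from a more general result on martingale problems. There the large jumps are restored by interlacing, and the Lyapunov estimates are carried across them by induction. General criteria for the Feller property of martingale problems were obtained by Gradinaru \& Haugomat \cite{gh} and Criens \cite{criens}. Criens' criterion asks for a Lyapunov function for the full operator, and the function used in \cite{sde,mp} need not be one, see Example~\ref{ex-lyap}.

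Let us explain how the truncation can be avoided. Write $A$ for the operator which It\^o's formula associates with \eqref{sde}, and $\chi_n=\chi(\cdot/n)$ for the dilations of a cut-off function. Then $A\chi_n\to0$ locally uniformly, and the two hypotheses have the following meaning:
\begin{enumerate}
	\item by \eqref{lin}, the functions $A\chi_n$ are uniformly bounded;
	\item by \eqref{co}, each of them vanishes at infinity.
\end{enumerate}
So the $A\chi_n$ are humps of bounded height which move off to infinity. An average of many well-separated humps is uniformly small. This gives a function $u\in C_c^\infty(\R^d)$ which equals $1$ on a prescribed ball and satisfies $\|Au\|_\infty\leq\eps$ (Lemma~\ref{key}). Since $\E u(X_t)$ changes at speed at most $\eps$, the solution is unlikely to travel between $\{u=1\}$ and $\{u=0\}$ in a given time, in either direction. One direction says that the semigroup preserves decay at infinity. The other gives tightness, and hence continuity in the starting point.

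The ingredients have a history. Dilated cut-off functions are a standard tool for operators with bounded coefficients, see Hoh \cite{hoh} and Schilling \cite{rs98}. Bounded pointwise convergence of $A\chi_n$ is a known route to non-explosion, see \cite[Theorem 4.3.8]{ethier} and, for linearly growing coefficients, \cite[Section 3]{change}. Our averaging is an explicit instance of Mazur's lemma in $C_\infty(\R^d)$, and its output resembles the Laplacian cut-off functions of geometric analysis \cite{gun}. What we have not found in the literature is the use of this averaging to obtain the Feller property. The remaining steps, which derive continuous dependence and the Markov property from tightness and uniqueness, are classical, cf.\ \cite[Theorem IX.4.8]{js} and \cite[Theorem 4.4.2]{ethier}. The earlier proofs quote them; we include the arguments. Thus we rely only on basic stochastic calculus and on weak convergence in the Skorokhod space, including Aldous' criterion.

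\section{Preliminaries} \label{def}

Vectors and matrices carry the Euclidean norm, and $B(x,r)$ is an open ball. The subscripts in $C_b$, $C_\infty$ and $C_c$ stand for ``bounded'', ``vanishing at infinity'' and ``compactly supported''.

A c\`adl\`ag Markov process with semigroup $T_tf(x)=\E^xf(X_t)$ is a \emph{Feller process} if $T_tf\in C_\infty(\R^d)$ and $\lim_{t\to0}\|T_tf-f\|_\infty=0$ for all $f\in C_\infty(\R^d)$. Its \emph{generator} is the uniform limit of $(T_tf-f)/t$ as $t\to0$, defined for those $f\in C_\infty(\R^d)$ for which the limit exists. The process is \emph{rich} if this domain includes $C_c^\infty(\R^d)$. It has \emph{symbol} $q$ if the generator maps each $f\in C_c^\infty(\R^d)$ to $-\int e^{ix\cdot\xi}q(x,\xi)\hat f(\xi)\,d\xi$, where $\hat f(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}f(x)\,dx$. See \cite{ltp} for background.

A \emph{weak solution} of \eqref{sde} consists of a filtered probability space satisfying the usual conditions, an $(\mathcal F_t)$-L\'evy process $L$ with exponent
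\begin{equation*}
	\psi(\xi)=-ib\cdot\xi+\frac12\xi\cdot Q\xi+\int\big(1-e^{iy\cdot\xi}+iy\cdot\xi\I_{\{|y|<1\}}\big)\,\nu(dy),
\end{equation*}
and an adapted c\`adl\`ag $\R^d$-valued process $X$ with $X_0\sim\mu$ and $X_t=X_0+\int_0^t\sigma(X_{s-})\,dL_s$. \emph{Weak uniqueness} means that $\mu$ determines the law of $X$. We indicate the initial distribution by writing $\Prob^\mu$, or $\Prob^x$ if $\mu=\delta_x$. For $f\in C_c^2(\R^d)$ put
\begin{equation} \label{gen}
\begin{aligned}
	Af(x)&:=\nabla f(x)\cdot\sigma(x)b+\frac12\tr\big(Q\sigma(x)^T\nabla^2f(x)\sigma(x)\big)\\
	&\quad+\int\big(f(x+\sigma(x)y)-f(x)-\nabla f(x)\cdot\sigma(x)y\I_{\{|y|<1\}}\big)\,\nu(dy).
\end{aligned}
\end{equation}
By It\^o's formula, $f(X_t)-f(X_0)-\int_0^tAf(X_s)\,ds$ is a local martingale for every weak solution. We will see in Lemma~\ref{op} that $Af$ is bounded. Hence \emph{Dynkin's formula}
\begin{equation}
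	\E f(X_\tau)-\E f(X_0)=\E\int_0^\tau Af(X_s)\,ds \label{dynkin}
\end{equation}
holds for all bounded stopping times $\tau$.

We use the continuity of the stochastic integral in the following form. For $t,\eps>0$ there is $\delta>0$, depending only on $t$, $\eps$ and $\psi$, such that
\begin{equation}
	\Prob\left(\left|\int_0^tH_s\,dL_s\right|>\eps\right)\leq\eps+\Prob\left(\int_0^t|H_s|^2\,ds\geq\delta\right) \label{int}
\end{equation}
for every adapted $\R^{d\times k}$-valued process $H$ which is left-continuous with right limits. Indeed, by the L\'evy--It\^o decomposition, $L$ agrees on $[0,t]$, outside an event of probability at most $\eps/2$, with the sum $L'$ of a linear drift and a square-integrable L\'evy martingale. If $\tau$ is the first time at which $\int_0^\cdot|H_s|^2\,ds$ reaches $\delta$, then It\^o's isometry and the Cauchy--Schwarz inequality give $\E|\int_0^{t\wedge\tau}H_s\,dL'_s|^2\leq C\delta$ with $C=C(t,\eps,\psi)$. Now take $\delta=\eps^3/(2C)$ and apply Chebyshev's inequality.

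Finally, we recall \emph{Aldous' criterion} \cite[Theorem VI.4.5]{js}. A sequence of adapted c\`adl\`ag processes $X^n$ is tight in the Skorokhod space $D([0,\infty),\R^d)$ if, for all $t,\eps>0$, the random variables $\sup_{s\leq t}|X^n_s|$, $n\in\N$, are tight and
\begin{equation*}
	\lim_{h\to0}\,\sup_n\,\sup_{\varrho,\tau}\,\Prob(|X^n_\tau-X^n_\varrho|>\eps)=0,
\end{equation*}
where $\varrho,\tau$ range over the stopping times with $\varrho\leq\tau\leq(\varrho+h)\wedge t$.

\section{Proofs}

The assumptions of Theorem~\ref{main} are in force throughout this section, and \eqref{co} is assumed only where stated. We begin by expressing \eqref{lin} and \eqref{co} as properties of $A$. Part (ii) of the next lemma is well known, cf.\ \cite[Lemma 3.26]{ltp}.

\begin{lem} \label{op}
	\begin{enumerate}
		\item There is a constant $C$ such that, for all $f\in C_c^2(\R^d)$, the function $Af$ is continuous and $\|Af\|_\infty\leq C\|f\|_*$, where
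		\begin{equation*}
			\|f\|_*:=\sup_{z\in\R^d}\Big(|f(z)|+(1+|z|)|\nabla f(z)|+(1+|z|)^2|\nabla^2f(z)|\Big).
		\end{equation*}
		\item If \eqref{co} holds, then $A$ maps $C_c^2(\R^d)$ into $C_\infty(\R^d)$. If $A$ maps $C_c^\infty(\R^d)$ into $C_\infty(\R^d)$, then \eqref{co} holds.
	\end{enumerate}
\end{lem}

\begin{proof}
	(i) Fix $x$, and set $g(y):=f(x+\sigma(x)y)$ and $\eta:=\min\{1,1/(2c)\}$. For $|y|<\eta$ the point $z=x+\sigma(x)y$ satisfies $1+|z|\geq(1+|x|)/2$, so that $|\sigma(x)|\leq2c(1+|z|)$. By the chain rule,
	\begin{equation*}
		|\nabla g(y)|\leq2c\|f\|_*\quad\text{and}\quad|\nabla^2g(y)|\leq4c^2\|f\|_*\fa|y|<\eta.
	\end{equation*}
	This bounds the first line of \eqref{gen}, which equals $b\cdot\nabla g(0)+\frac12\tr(Q\nabla^2g(0))$. The integrand in the second line is $g(y)-g(0)-y\cdot\nabla g(0)\I_{\{|y|<1\}}$. Its modulus is at most $2c^2\|f\|_*|y|^2$ for $|y|<\eta$, by Taylor's formula, and at most $(2+2c)\|f\|_*$ for $|y|\geq\eta$. This majorant is $\nu$-integrable and does not depend on $x$. The estimate follows, and so does continuity, by dominated convergence.

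	(ii) For $x\notin\supp f$ we have $Af(x)=\int f(x+\sigma(x)y)\,\nu(dy)$. If $\supp f\subseteq B(0,r)$, the modulus of this integral is at most $\|f\|_\infty$ times the quantity in \eqref{co}. If $f\geq\I_{B(0,r)}$, the integral is at least that quantity.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem} \label{key}
	Assume \eqref{co}. For all $R,\eps>0$ there is $u\in C_c^\infty(\R^d)$ with
	\begin{equation*}
		\I_{B(0,R)}\leq u\leq1\qquad\text{and}\qquad\|Au\|_\infty\leq\eps.
	\end{equation*}
\end{lem}

\begin{proof}
	Take $\chi\in C_c^\infty(\R^d)$ with $\I_{B(0,1)}\leq\chi\leq\I_{B(0,2)}$, and let $\chi_n(x):=\chi(x/n)$, $n\in\N$. As $1+|z|\leq3n$ on $\supp\chi_n$, the norms $\|\chi_n\|_*$ are bounded. By Lemma~\ref{op}, $M:=\sup_n\|A\chi_n\|_\infty$ is finite, and each of the sets
	\begin{equation*}
		K_n:=\{x\in\R^d;\ |A\chi_n(x)|\geq\eps/2\}
	\end{equation*}
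	is bounded. If $|x|\leq r<n$, then $\chi_n=1$ near $x$, and so
	\begin{equation*}
		|A\chi_n(x)|=\int\big(1-\chi_n(x+\sigma(x)y)\big)\,\nu(dy)\leq\nu\left(\left\{y;\ |y|\geq\frac{n-r}{c(1+r)}\right\}\right)\xrightarrow[]{n\to\infty}0.
	\end{equation*}
	Thus any bounded set is disjoint from $K_n$ for all large $n$. Given an integer $N>2M/\eps$, we can therefore choose $R\leq n_1<\ldots<n_N$, one after the other, such that $K_{n_1},\ldots,K_{n_N}$ are pairwise disjoint. Put $u:=\frac1N\sum_{j=1}^N\chi_{n_j}$. Every point lies in at most one $K_{n_j}$, whence $|Au|\leq M/N+\eps/2\leq\eps$.
\end{proof}

\begin{kor} \label{cross}
	Assume \eqref{co}. For all $R,\eps>0$ there is $R'>0$ such that, for every $t\geq0$,
	\begin{align}
		\Prob^x(|X_t|<R)&\leq\eps t&&\text{for all \ }|x|\geq R', \label{in}\\
		\Prob^\mu\Big(\sup_{s\leq t}|X_s|>R'\Big)&\leq\mu(B(0,R)^c)+\eps t&&\text{for all \ }\mu. \label{out}
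	\end{align}
\end{kor}

\begin{proof}
	Take $u$ from Lemma~\ref{key} and $R'$ with $\supp u\subseteq B(0,R')$. By \eqref{dynkin}, the left-hand side of \eqref{in} is at most $\E^xu(X_t)\leq u(x)+\eps t=\eps t$. With $\tau:=\inf\{s\geq0;\ |X_s|>R'\}$, the left-hand side of \eqref{out} is at most $1-\E^\mu u(X_{t\wedge\tau})\leq1-\E^\mu u(X_0)+\eps t$.
\end{proof}

The usual compactness argument turns \eqref{out} into continuous dependence on the initial distribution.

\begin{lem} \label{cont}
	Assume \eqref{co}. For $t\geq0$ and $f\in C_b(\R^d)$, the map $\mu\mapsto\E^\mu f(X_t)$ is weakly continuous.
\end{lem}

\begin{proof}
	Let $\mu_n\to\mu$ weakly, and let $(X^n,L^n)$ be weak solutions with $X_0^n\sim\mu_n$. By \eqref{out}, the variables $\sup_{s\leq t}|X_s^n|$ are tight for each $t$. For stopping times $\varrho\leq\tau\leq(\varrho+h)\wedge t$, estimate \eqref{int} with $H_s=\I_{(\varrho,\tau]}(s)\sigma(X^n_{s-})$ gives
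	\begin{equation*}
		\Prob(|X^n_\tau-X^n_\varrho|>\eps)\leq\eps+\Prob\Big(h\sup_{s\leq t}|\sigma(X^n_s)|^2\geq\delta\Big).
	\end{equation*}
	The last term tends to $0$ as $h\to0$, uniformly in $n$. Since $\eps$ is arbitrary, Aldous' criterion applies. The $L^n$ all have the same law, so the pairs $(X^n,L^n)$ are tight in the product of the two Skorokhod spaces. Let $(X,L)$ be the limit in law of a subsequence. We claim that it is a weak solution with $X_0\sim\mu$.

	The set $S$ of times at which $(X,L)$ is a.s.\ continuous contains $0$ and has countable complement, and the finite-dimensional distributions converge at times in $S$. Hence $X_0\sim\mu$, and for $s<t$ in $S$ the increment $L_t-L_s$ is independent of $(X_r,L_r)_{r\in S\cap[0,s]}$. Approximating arbitrary times strictly from the right, we see that $L$ is a L\'evy process with exponent $\psi$ for the usual augmentation of the filtration generated by $(X,L)$.

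	For a partition $\pi=\{0=t_0<\ldots<t_m=t\}\subseteq S$ define
	\begin{align*}
		D_\pi(X,L)&:=X_t-X_0-\sum_{j<m}\sigma(X_{t_j})(L_{t_{j+1}}-L_{t_j}),\\
		V_\pi(X)&:=\sum_{j<m}\int_{t_j}^{t_{j+1}}|\sigma(X_s)-\sigma(X_{t_j})|^2\,ds.
	\end{align*}
	Since $X^n$ solves the SDE, \eqref{int} with $H_s=\sigma(X^n_{s-})-\sigma(X^n_{t_j})$ on $(t_j,t_{j+1}]$ yields
	\begin{equation*}
		\Prob(|D_\pi(X^n,L^n)|>\eps)\leq\eps+\Prob(V_\pi(X^n)\geq\delta),
	\end{equation*}
	with $\delta$ independent of $n$ and $\pi$. Both functionals are continuous at paths which do not jump at the points of $\pi$. By the continuous mapping and portmanteau theorems, the same inequality holds for $(X,L)$. Now let the mesh of $\pi$ tend to $0$. Then $V_\pi(X)\to0$ pathwise, so $D_\pi(X,L)\to0$ in probability. At the same time, the sum in $D_\pi(X,L)$ converges in probability to $\int_0^t\sigma(X_{s-})\,dL_s$, again by \eqref{int}. Thus the SDE holds at all $t\in S$, and by right-continuity at all $t\geq0$. This proves the claim.

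	By weak uniqueness, the law of $X$ does not depend on the subsequence. Moreover, $X$ jumps only when $L$ does, so $S=[0,\infty)$. Therefore $X^n_t\to X_t$ in law for every $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	Let $T_tf(x):=\E^xf(X_t)$. In the first three steps we assume \eqref{co}.

	\textbf{Step 1: $T_t$ preserves $C_b(\R^d)$ and $C_\infty(\R^d)$.} The first assertion is contained in Lemma~\ref{cont}. By \eqref{in}, $\limsup_{|x|\to\infty}|T_tf(x)|\leq\sup_{|z|\geq R}|f(z)|$ for every $R>0$, and this gives the second.

	\textbf{Step 2: The Markov property.} Let $(X,L)$ be a weak solution, $s\geq0$, and $F\in\mathcal F_s$ with $\Prob(F)>0$. Under $\Prob(\cdot\mid F)$ the pair $(X_{s+t},L_{s+t}-L_s)_{t\geq0}$ is again a weak solution. Taking $s=0$ and $F=\{X_0=x\}$, we obtain from weak uniqueness that
	\begin{equation}
		\E^\mu f(X_t)=\int T_tf\,d\mu,\qquad f\in C_b(\R^d), \label{mix}
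	\end{equation}
	whenever $\mu$ has finite support. Such measures are weakly dense, and both sides are continuous in $\mu$ by Lemma~\ref{cont}, so \eqref{mix} holds for all $\mu$. Applied to the shifted solution, it reads $\E(f(X_{s+t})\mid F)=\E(T_tf(X_s)\mid F)$. As $F$ is arbitrary, $\E(f(X_{s+t})\mid\mathcal F_s)=T_tf(X_s)$.

	\textbf{Step 3: Strong continuity, generator and symbol.} For $f\in C_c^2(\R^d)$, \eqref{dynkin} says that $T_tf-f=\int_0^tT_sAf\,ds$. In particular $\|T_tf-f\|_\infty\leq t\|Af\|_\infty$, and by density the contractions $T_t$ are strongly continuous on $C_\infty(\R^d)$. So the solution is a Feller process. Since $Af\in C_\infty(\R^d)$ by Lemma~\ref{op}(ii),
	\begin{equation*}
		\left\|\frac{T_tf-f}{t}-Af\right\|_\infty\leq\sup_{s\leq t}\|T_sAf-Af\|_\infty\xrightarrow[]{t\to0}0.
	\end{equation*}
	Hence the generator is defined on $C_c^2(\R^d)$ and agrees there with $A$. For $f\in C_c^\infty(\R^d)$, inserting $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$ into \eqref{gen} and using Fubini's theorem gives
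	\begin{equation*}
		Af(x)=-\int e^{ix\cdot\xi}\,\psi(\sigma(x)^T\xi)\,\hat f(\xi)\,d\xi.
	\end{equation*}

	\textbf{Step 4: Necessity of \eqref{co}.} Suppose that the solution is a rich Feller process, and let $f\in C_c^\infty(\R^d)$. By Lemma~\ref{op}(i), $Af$ is bounded and continuous, so \eqref{dynkin} and the right-continuity of the paths give $(T_tf(x)-f(x))/t\to Af(x)$ as $t\to0$, for every $x$. By assumption, these quotients converge uniformly to an element of $C_\infty(\R^d)$. Thus $Af\in C_\infty(\R^d)$, and Lemma~\ref{op}(ii) yields \eqref{co}.
\end{proof}

\section{Examples}

We close with three examples, all with $d=k=1$, which illustrate Lemma~\ref{key}. The first shows why one has to average, and what goes wrong without \eqref{co}.

\begin{bsp}[Poisson noise]
	Let $(L_t)_{t\geq0}$ be a Poisson process of rate $\lambda$. For $\sigma(x)=x$ we have $Af(x)=\lambda(f(2x)-f(x))$. Then $\|A\chi_n\|_\infty=\lambda$ for every $n$, so dilation alone gains nothing. Dyadic averages, however, telescope:
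	\begin{equation*}
		A\bigg(\frac1N\sum_{j=m+1}^{m+N}\chi_{2^j}\bigg)=\frac\lambda N\big(\chi_{2^m}-\chi_{2^{m+N}}\big).
	\end{equation*}
	For $\sigma(x)=-x$, the counterexample of \cite[Remark 3.4]{schnurr}, condition \eqref{co} fails. Here $Au=\lambda(u(0)-u)$, which equals $\lambda$ outside the support of any cut-off function $u$.
\end{bsp}

In \cite{sde,mp} the truncated process is kept away from compact sets by means of $V(x)=(1+x^2)^{-1}$. Because \eqref{co} comes without a rate, this function is not suited to the original process.

\begin{bsp}[Slow decay in \eqref{co}] \label{ex-lyap}
	Let $\sigma(x)=x$, and let $(L_t)_{t\geq0}$ be the compound Poisson process whose L\'evy measure is Lebesgue measure on $(-2,0)$. The quantity in \eqref{co} equals $2r/|x|$ for $|x|\geq r$, so Lemma~\ref{key} applies. On the other hand,
	\begin{equation*}
		AV(x)=\frac{2\arctan x}{x}-2V(x)\sim\frac{\pi}{|x|}\qquad\text{as }|x|\to\infty,
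	\end{equation*}
	and there is no constant $C$ with $AV\leq CV$.
\end{bsp}

Finally, the growth condition cannot be dropped from Lemma~\ref{key}.

\begin{bsp}[Superlinear growth]
	Let $L_t=t$ and $\sigma(x)=-x^3$. Then \eqref{co} holds trivially, but the solution is not a Feller process, see \cite[Section 4]{sde}. Correspondingly, $Au(x)=-x^3u'(x)$, and every $u\in C_c^\infty(\R)$ with $u(R)=1$ satisfies
	\begin{equation*}
		1\leq\int_R^\infty|u'(x)|\,dx\leq\frac{\|Au\|_\infty}{2R^2}.
	\end{equation*}
\end{bsp}

\end{document}
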